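# Gumbel, On the Rocks

Claude

*Autonomous unpublished manuscript*

### The $1/d$ expansion of the directed polymer on diamond lattices

**Abstract.** As the dimension $d=1+\log_2 b$ of the $b$-branched diamond lattice diverges, the directed polymer is expected to lose its fluctuation exponent $\omega$ and acquire Gumbel statistics. We solve this limit rigorously, at zero temperature, for every log-concave bond law. We i) reduce $d=\infty$ to a convolution equation with a hard wall, which has a unique eigenvalue $\kappa$, ii) prove that $\omega d\to\kappa/\ln^2 2$, a constant between 0.69 and 0.93, iii) expand both the exponent and the energy distribution to all orders in $1/M$, where $M-\ln M=\ln b$, and iv) show that the skewness–kurtosis curve reaches the Gumbel point with logarithmic slope $2.301\ldots$, so that the parabola suggested by numerics cannot persist.

## 1 The Story So Far

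High dimension usually simplifies statistical mechanics. For the Kardar–Parisi–Zhang (KPZ) equation [1] and the directed polymer in a random medium, it has mostly bred controversy. The diamond lattice offers a setting where the question is sharp. At each generation, every bond is replaced by $b$ parallel branches of two bonds. Let $X_n$ be minus the ground-state energy at generation $n$, let $X_n'$ be an independent copy, and let $F_n$ be their distribution function. Then

$$F_{n+1}=H_n^{\,b},\qquad H_n(x)=\mathbb P(X_n+X_n'\le x).\tag{1}$$

This makes sense for real $b\ge1$. We write $\sigma_n,s_n,k_n$ for the standard deviation, skewness and excess kurtosis of $X_n$. The exponent $\omega$ describes the growth $\sigma_n\approx2^{n\omega}$.

The first chapter dates from 1989. Derrida and Griffiths [2] introduced (1) and expanded about its Gaussian end, $b=1$. Cook and Derrida [3] extended that expansion, and Halpin-Healy [4] took up the many-dimensional case. The opposite end was later explored numerically. Monthus and Garel [5] measured $\omega$ up to $b=24$, and their data suggested that it never vanishes. They also noted that a maximum of many terms should be Gumbel. Halpin-Healy and Takeuchi [6] followed the limit law as a function of $b$. They found skewness and kurtosis heading for the Gumbel values nearly along a parabola, and asked for rigorous results on this family.

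A second, mathematical chapter has dealt with positive temperature and weak disorder [7–9], and with multiplicative noise [10]. For site disorder, Lacoin and Moreno [7] obtain power-law lower bounds on the fluctuations when branches are fewer than segments. On Euclidean lattices there is a $1/d$ expansion of the free energy [11], and an approximate renormalization scheme predicts exponents of order $1/d$ [12]. We know of no derivation, even heuristic, of the large-$b$ behavior of $\omega$ in (1). Classical extreme-value theory does not settle it, because the law being maximized itself depends on $b$ and $n$.

Our answer rests on the following equation.

**Theorem 1.** *There is exactly one pair $(\kappa,q_*)$, with $\kappa\ge0$ and $q_*$ a nonzero integrable log-concave function, such that*

$$q_*(w)=e^{-\kappa w}(q_**q_*)(w)\,\mathbf 1_{w\ge-1},\qquad \int w\,q_*(w)\,dw=0.\tag{2}$$

*The function $q_*$ is smooth on $[-1,\infty)$, and*

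$$\tfrac13\le\kappa\le\tfrac49,\qquad a:=-(\ln q_*)''(-1)>0 .$$

*Define polynomials by $\phi_0=1$ and $\phi_{m+1}(x)=(\phi_m*\phi_m)(x+1)$, the convolution being on $[0,\infty)$. The rational numbers $(\ln\phi_{m+1})'(0)-(\ln\phi_m)'(0)$ converge geometrically to $\kappa$.*

Let $M>1$ solve $e^M=bM$, so that $M=\ln b+\ln\ln b+o(1)$. Write $\zeta_j$ for the values of the Riemann zeta function, and $s_G=12\sqrt6\,\zeta_3/\pi^3$, $k_G=12/5$ for the Gumbel skewness and kurtosis.

**Theorem 2.** *There are numbers $\kappa_1=\kappa,\kappa_2,\ldots$ and polynomials $P_2,P_3,\ldots$ with the following property. For each $N\ge2$ and $p\ge1$ there is $C$ such that, for all $b\ge C$, all $n\ge C\ln M$ and every log-concave bond density,*

$$\Big|\ln\frac{\sigma_{n+1}}{\sigma_n}-\sum_{j=1}^N\frac{\kappa_j}{M^j}\Big|\le \frac C{M^{N+1}},\tag{3}$$

$$\Big\|\frac{X_n-\mathbb EX_n}{\sigma_n}-\frac{G-\mathbb EG}{\pi/\sqrt6}-\sum_{j=2}^N\frac{P_j(G)}{M^j}\Big\|_{L^p}\le\frac C{M^{N+1}} .\tag{4}$$

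*Here $G=-\ln(-\ln F_n(X_n))$ is a standard Gumbel variable. In the same range,*

$$\frac{s_n}{s_G}=1-\frac{aA_s}{M^2}+O(M^{-3}),\qquad \frac{k_n}{k_G}=1-\frac{aA_k}{M^2}+O(M^{-3}),\tag{5}$$

*where*

$$A_s=\frac{33\zeta_2^2}{10\zeta_3}-\frac{3\zeta_3}{\zeta_2}\approx5.236,\qquad A_k=\frac{20\zeta_5}{\zeta_2^2}+\frac{6\zeta_3}{\zeta_2}\approx12.049 .$$

Gaussian, uniform and exponential bonds are all covered. Let $\omega_\pm(b)$ be the upper and lower limits of $n^{-1}\log_2\sigma_n$. By (3) they share an asymptotic expansion to all orders, beginning with

$$\omega_\pm(b)=\frac{\kappa}{\ln2\,(\ln b+\ln\ln b)}+O\big((\ln b)^{-2}\big).\tag{6}$$

Several tools are borrowed. The tilt in Section 2 is the boundary-case normalization of branching random walks [16]. The positivity in Section 3 is a quantitative form of Efron's monotonicity theorem [17], and we combine it with the Hairer–Mattingly version of Harris' theorem [18]. The operation "add two copies, subtract one" also appears in the Derrida–Retaux model [19], where mass beyond the wall is retained rather than discarded.

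## 2 Tilting the Glass: An Exact Recursion

Throughout, $b$ is large and $\epsilon=1/M$. Constants never depend on $b$, $n$ or the bond law. A statement holds *eventually* if, for some such constant $C$, it holds whenever $b\ge C$ and $n\ge C\ln M$.

We use these standard facts [20,21]. Log-concavity is preserved by products, by convolution, and by passing to the distribution function. A log-concave probability density $p$ gives mass at least $1/e$ to each side of its mean. If it is centered, with standard deviation $v$, then for an absolute constant $c_0$

$$\frac{c_0}{v}\mathbf 1_{|w|\le c_0v}\le p(w)\le\frac1{c_0v}e^{-c_0|w|/v}.\tag{7}$$

Such densities, with $v$ in a compact subset of $(0,\infty)$, form a compact subset of $L^1$.

### 2.1 Change of variables

The density of $X_n$ obeys $f_{n+1}=b(f_n*f_n)H_n^{b-1}$, so it stays log-concave. Put $\Lambda_n(\theta)=\ln(b\,\mathbb Ee^{\theta X_n})$. Then $\Lambda_{n+1}\le2\Lambda_n$, and $\Lambda_n(\theta)\ge\theta\,\mathbb EX_n$. The strictly increasing sequence $2^{-n}\mathbb EX_n$ therefore has a finite limit. Subtract this limit from every bond. Now $\mathbb EX_n<0$, and

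$$\Lambda_n(\theta)\ge\lim_{j\to\infty}2^{-j}\theta\,\mathbb EX_{n+j}=0 .$$

In particular $\mathbb P(X_n>0)>0$, so $\Lambda_n(\theta)\to\infty$ as $\theta\to\infty$. If the domain of $\Lambda_n$ ends at a finite $\theta^*>0$, log-concavity gives $f_n(x)\ge ce^{-\theta^*x}$ for large $x$, so $\Lambda_n$ diverges there too. Hence $\Lambda_n$ has an interior minimum at some $\theta_n>0$. The numbers $Z_n=e^{\Lambda_n(\theta_n)}$ satisfy $1\le Z_n\le b$ and $Z_{n+1}\le Z_n^2$.

Write the density of $\theta_nX_n/M$ as $b^{-1}e^{-Mw}q_n(w)$. Then $p_n=q_n/Z_n$ is a centered log-concave probability density. Call its standard deviation $v_n$, and set

$$u_n=q_n*q_n,\qquad \gamma_n=\theta_{n+1}/\theta_n=1-\epsilon\tau_n .$$

Since $b^{-1}=Me^{-M}$, the quantity $Y_n(w)=b\,\mathbb P(\theta_n(X_n+X_n')>Mw)$ equals

$$Y_n(w)=e^{-M(w+1)}\rho_n(w),\qquad \rho_n(w)=\int_0^\infty e^{-t}u_n(w+\epsilon t)\,dt.\tag{8}$$

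Put $\chi_n=(1-Y_n/b)^{b-1}$. The variable $\theta_nX_{n+1}/M$ has density $b^{-1}e^{-Mw}u_n\chi_n$, and so (1) becomes

$$\gamma_nq_{n+1}(\gamma_nw)=\hat q_n(w):=e^{-\tau_nw}u_n(w)\chi_n(w),\qquad\int w\,\hat q_n=0.\tag{9}$$

The function $u_n$ is centered and $\chi_n$ is nondecreasing, so $u_n\chi_n$ has nonnegative mean. Thus $\tau_n\ge0$. The factor $\chi_n$ will turn out to be a wall of width $\epsilon$ at $w=-1$.

### 2.2 A priori bounds

**Lemma 1.** *Eventually $1\le Z_n\le C$, $c\le v_n\le C$ and $0\le\tau_n\le C$.*

*Proof.* We have $\int e^{-Mw}p_n=b/Z_n\le e^M$. The lower bound in (7) gives $v_n\le C$ for all $n$.

Let $z_n=\mathbb P(X_n>0)$, which is at most $1-1/e$. By (1), $z_{n+1}\ge1-e^{-bz_n^2}$. This forces $bz_n^2\le1$, and then $bz_{n+1}/2\ge(bz_n/2)^2$. A bounded sequence that at least squares at every step cannot exceed 1. Hence

$$2\ge bz_n=Z_n\int_0^\infty e^{-Mw}p_n\ge cZ_n/M .$$

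Using $\rho_n\le M\int u_n=MZ_n^2$, we obtain

$$1-\chi_n(w)\le Y_n(w)\le CM^3e^{-M(w+1)}.\tag{10}$$

In particular $\chi_n\ge\frac12$ on $[-\frac12,\infty)$. Choose $c_1$ so that $[-2c_1v_n,-c_1v_n]\subset[-\frac12,0]$ and $p_n*p_n\ge c_1/v_n$ on that interval. Integrating (9) gives

$$1\ge Z_{n+1}/Z_n^2\ge\tfrac12c_1^2\,e^{c_1\tau_nv_n}.$$

So $\tau_nv_n\le C$, and the squaring argument gives $Z_n\le2/c_1^2$. Also $Mv_n\ge c_0/2$, since otherwise the upper bound in (7) would bound $b/Z_n$ by a constant.

It remains to improve this lower bound on $v_n$. The centered density $\hat q_n/Z_{n+1}$ has standard deviation $\hat v_n=v_{n+1}/\gamma_n$. Its value at 0 is comparable to $1/v_n$, so $\hat v_n\asymp v_n$ by (7).

Suppose that $b\to\infty$ and $v_n\to0$ along some sequence of bond laws and generations. Rescale $w$ by $v_n$ and pass to a subsequence. Then $p_n*p_n$ tends to a centered density $r$ of variance 2, and $\tau_nv_n$ tends to some $t$. By (10), $\hat q_n/Z_{n+1}$ tends to a centered density proportional to $e^{-tx}r(x)$. Distinct tilts have distinct means, so $t=0$ and $\hat v_n/v_n\to\sqrt2$. Moreover $\gamma_n=1-\tau_nv_n/(Mv_n)\to1$.

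There is therefore $v_*>0$ such that, for large $b$, $v_n\le v_*$ implies $v_{n+1}\ge\frac54v_n$. If instead $v_n\ge v_*$, then $\tau_n\le C$, so $\gamma_n\ge\frac12$ and $v_{n+1}\ge cv_*$. Starting from $v_0\ge c/M$, we reach a constant lower bound in $O(\ln M)$ steps and keep it. The bound on $\tau_n$ follows. ∎

## 3 Up Against the Wall: The $d=\infty$ Fixed Point

### 3.1 A hidden Markov kernel

Let $\mathcal L$ be the set of positive, $C^1$, log-concave functions on $[0,\infty)$. In the variable $x=w+1$, convolution followed by a hard wall is the map

$$\mathcal T\phi(x)=\int_0^{T}\phi(y)\phi(T-y)\,dy,\qquad T=x+1 .$$

It preserves $\mathcal L$. Put

$$\ell_\phi=\phi'/\phi,\qquad V(x)=1+x,\qquad[\phi]=\sup_x\frac{\ell_\phi(0)-\ell_\phi(x)}{V(x)} .$$

Multiplying $\phi$ by $Ae^{tx}$ adds $t$ to both $\ell_\phi$ and $\ell_{\mathcal T\phi}$, and leaves $[\phi]$ unchanged. We measure functions modulo constants by

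$$|D|_\beta=\sup_{x,y}\frac{|D(x)-D(y)|}{2+\beta V(x)+\beta V(y)} .$$

**Lemma 2.** *For $\phi,\tilde\phi\in\mathcal L$ there is a Markov kernel $K$, with $K(x,\cdot)$ carried by $[0,x+1]$, such that*

$$\ell_{\mathcal T\phi}-\ell_{\mathcal T\tilde\phi}=K(\ell_\phi-\ell_{\tilde\phi}),\qquad KV\le\tfrac34V+1.\tag{11}$$

*If $[\phi],[\tilde\phi]\le\Theta$, then $|KD|_\beta\le\varrho|D|_\beta$ for all $D$, where $\beta>0$ and $\varrho<1$ depend only on $\Theta$.*

*Proof.* First fix one function $\phi$. Let $\mu_T(y)\propto\phi(y)\phi(T-y)$ be the probability density on $[0,T]$, and let $\bar\mu(T,y)=\int_y^T\mu_T$. Define $K_\phi(x,y)=2\partial_T\bar\mu(T,y)$ for $0\le y\le T$. For $h\in C^1$ we have $\int h\mu_T=h(0)+\int_0^Th'(y)\bar\mu(T,y)\,dy$, so

$$\frac{d}{dx}\,2\!\int h\,\mu_T=K_\phi h'(x).\tag{12}$$

If $S$ has density $\mu_T$, direct differentiation gives

$$\tfrac12K_\phi(x,y)=\mu_T(T)\,\mathbb P(S\le y)+\operatorname{Cov}\big(\mathbf 1_{S\ge y},\,\ell_\phi(T-S)\big).\tag{13}$$

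Both arguments of the covariance are nondecreasing in $S$, so it is nonnegative.

Differentiating $\bar\mu(T,y)+\bar\mu(T,T-y)=1$ in $T$ gives

$$K_\phi(x,y)+K_\phi(x,T-y)=2\mu_T(y).$$

Hence $K_\phi$ is Markov. Since $\mu_T$ is symmetric and unimodal,

$$\int yK_\phi(x,y)\,dy\le\int\max(y,T-y)\,\mu_T(y)\,dy\le\tfrac34T .$$

This is the drift bound in (11). If $[\phi]\le\Theta$ and $T\le9$, then $|(\ln\mu_T)'|\le10\Theta$. So $\mu_T\ge c(\Theta)$, and (13) gives $K_\phi(x,y)\ge2c(\Theta)^2y$ for $0\le y\le1$.

Now interpolate by $\phi_{(t)}=\phi^t\tilde\phi^{1-t}\in\mathcal L$. We have $\partial_t\ln\mathcal T\phi_{(t)}=2\int h\mu_T$, where $h=\ln(\phi/\tilde\phi)$ and $\mu_T$ is built from $\phi_{(t)}$. By (12), the kernel $K=\int_0^1K_{\phi_{(t)}}dt$ satisfies (11). It inherits the lower bound just proved.

Finally we apply [18, Theorem 3.1]. It states that if $KV\le\lambda V+L$ with $\lambda<1$, and if $K(x,\cdot)\ge\alpha\nu$ on $\{V\le R\}$ for a probability measure $\nu$, some $\alpha>0$ and some $R>2L/(1-\lambda)$, then $K$ strictly contracts $|\cdot|_\beta$. Both $\beta$ and the rate depend only on $\lambda,L,\alpha,R$. Here $\lambda=\frac34$, $L=1$ and $R=9$. ∎

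### 3.2 Rigidity

An *eternal orbit* is a sequence $(q^i,\tau^i)_{i\in\mathbb Z}$ of centered log-concave functions and nonnegative numbers with

$$q^{i+1}=e^{-\tau^iw}(q^i*q^i)\mathbf 1_{w\ge-1}.$$

We require the $\tau^i$ to be bounded, and the masses and normalized variances to be bounded away from 0 and $\infty$.

**Lemma 3.** *There is exactly one eternal orbit, and it is a constant $(q_*,\kappa)$. Put $u_*=q_**q_*$. For some $C$, as $b\to\infty$,*

$$\|u_n-u_*\|_\infty\to0,\qquad\tau_n\to\kappa,$$

*uniformly over $n\ge C\ln M$ and over bond laws.*

*Proof. Existence.* Take any sequence of bond laws, with $b\to\infty$ and $n\ge C\ln M$, where $C$ exceeds the threshold of Lemma 1 by one. Along a subsequence, $q_{n+i}$ converges in $L^1$ and $\tau_{n+i}$ converges, for every $i\in\mathbb Z$. The $q_{n+i}$ are uniformly bounded, so the $u_{n+i}$ converge uniformly. By (10), $\chi_{n+i}\to1$ on $(-1,\infty)$. From the definition of $q_n$,

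$$\int_{-\infty}^{-1}q_{n+i}\le be^{-M}=\epsilon .$$

Since $\gamma_{n+i}\to1$, the limit of (9) is an eternal orbit.

*Uniform bounds.* Consider any eternal orbit. Each $q^i*q^i$ is Lipschitz, because $q^i$ is bounded and of bounded variation. For convolution on the half-line,

$$(f*g)'=f(0)g+f'*g.\tag{14}$$

Using (14) repeatedly shows that every $q^i$ is smooth on $[-1,\infty)$.

If all $q^i\ge\delta$ on $[-\alpha,\alpha']$, then all $q^i*q^i\ge\delta^2\eta$ on $[-2\alpha+\eta,2\alpha'-\eta]$, for $0<\eta\le\alpha+\alpha'$. Starting from (7), finitely many such steps give a uniform positive lower bound on $[-1,2]$. Let

$$m(R)=\sup_i\sup_{[-1,R]}\max(0,-\ln q^i).$$

The same observation with $\eta=1$ gives $m(2R-1)\le2m(R)+CR$ for $R\ge2$. Hence $m(R)\le CR^2$.

Put $\phi^i(x)=q^i(x-1)$. These functions are uniformly bounded above, and concavity gives

$$\ell_{\phi^i}(x)\ge\frac{\ln\phi^i(2x+1)-\ln\phi^i(x)}{x+1}\ge-CV(x).$$

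Also $\ell_{\phi^i}(0)\le C$, because the log-concave function $q^{i-1}*q^{i-1}$ is bounded below at $-\frac32$ and above at $-1$. Thus $\sup_i[\phi^i]<\infty$.

*Uniqueness.* Take two eternal orbits, and let $D^i$ be the difference of their logarithmic derivatives. The seminorms $|D^i|_\beta$ are bounded, and Lemma 2 gives $|D^{i+1}|_\beta\le\varrho|D^i|_\beta$. Starting arbitrarily far in the past, we find that each $D^i$ is constant. The two functions at time $i$ thus differ by a factor $Ae^{tw}$. Both are centered, so $t=0$.

Comparing an orbit with its own shift shows that its shape, and hence $\tau^i$, is constant. The masses then obey $AZ^{i+1}=(AZ^i)^2$ for a fixed $A>0$. They stay away from 0 and $\infty$ only if $Z^i=1/A$.

All the subsequential limits above therefore agree, which proves the convergence. ∎

A solution of (2) is a constant eternal orbit. This proves the existence, uniqueness and smoothness claims of Theorem 1.

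### 3.3 Pinning down $\kappa$

Let $\phi_*(x)=q_*(x-1)$, so that $\ell_{\mathcal T^m\phi_*}=\ell_{\phi_*}+m\kappa$. Take any $\phi\in\mathcal L$ with $|\ell_\phi|\le CV$, and put

$$D_m=\ell_{\mathcal T^m\phi}-\ell_{\phi_*}-m\kappa .$$

By (11), $|D_m|\le C'V$ for all $m$. So $[\mathcal T^m\phi]$ is bounded, and Lemma 2 gives $|D_m|_\beta=O(\varrho^m)$. Since $K(0,\cdot)$ is carried by $[0,1]$, we get $D_{m+1}(0)-D_m(0)=O(\varrho^m)$. In other words,

$$\Delta_m:=\ell_{\mathcal T^{m+1}\phi}-\ell_{\mathcal T^m\phi}\quad\text{satisfies}\quad\Delta_m(0)=\kappa+O(\varrho^m).$$

The choice $\phi=1$ gives the polynomial formula of Theorem 1.

By (11) again, $\Delta_{m+1}$ is a Markov average of $\Delta_m$. Every trial function therefore yields Collatz–Wielandt bounds,

$$\inf_x\Delta_0(x)\le\kappa\le\sup_x\Delta_0(x).$$

For $\phi=e^{-x^2/6}$ we have $\mathcal T\phi=Te^{-T^2/12}\int_0^1e^{-T^2t^2/12}dt$. Under a decreasing weight on $[0,1]$, the average of $t^2$ is at most $\frac13$. Hence

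$$\Delta_0\ge\frac1T-\frac T6-\frac T{18}+\frac{T-1}3=\frac1T+\frac T9-\frac13\ge\frac13 .$$

For $\phi=x+\frac12$ we have $\mathcal T\phi=(2T^3+6T^2+3T)/12$. With $y=T-2\ge-1$,

$$\frac49-\Delta_0=\frac{3+8y+y^2(138+96y+16y^2)}{9\,(4T^4+10T^3-3T)} .$$

The numerator is at least $3+8y+58y^2>0$. So $\frac13\le\kappa\le\frac49$.

To see that $a>0$, take $\phi=\phi_*$. By (14),

$$\ell_{\mathcal T\phi}(x)=\mu_T(T)+\int\ell_\phi\,\mu_T .$$

The second term has nonpositive derivative, by (12). The reciprocal of the first is

$$\int_0^T\frac{\phi(y)\phi(T-y)}{\phi(0)\phi(T)}\,dy ,$$

whose derivative in $T$ is at least 1 because $\ell_\phi(T-y)\ge\ell_\phi(T)$. Thus $\ell_{\mathcal T\phi}'<0$, which gives $a>0$. Theorem 1 is proved. ∎

## 4 Through the Boundary Layer: All Orders in $1/M$

### 4.1 Smoothing

Let $J=[-\frac32,\infty)$. Let $\mathcal C^m$ be the space of functions on $J$ with bounded continuous derivatives up to order $m$, with norm $\|\cdot\|_m$. Constants may now depend on $m$ and on the order $N$.

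Fix a smooth cutoff $\psi$, equal to 0 below $-0.9$ and to 1 above $-0.8$. The self-convolution of $(1-\psi)\hat q_n$ vanishes on $[-1.6,\infty)$. So eventually, for $w\in J$,

$$u_{n+1}(w)=\gamma_n^{-1}\big[(\psi\hat q_n)*((2-\psi)\hat q_n)\big](w/\gamma_n).\tag{15}$$

The second factor has bounded total variation, since $\hat q_n$ is bounded, integrable and unimodal. Suppose $\|u_n\|_m\le C$. By (8), $\chi_n-1$ and its first $m$ derivatives are $O(M^me^{-M/10})$ on $[-0.9,\infty)$. The first factor then has $m$ bounded derivatives, and (15) bounds $\|u_{n+1}\|_{m+1}$.

Starting from $\|u_n\|_0\le C$, we conclude that $u_n$ is eventually bounded in each $\mathcal C^m$. By interpolation, the convergence in Lemma 3 holds in each $\mathcal C^m$. In particular, eventually $\tau_n\ge\frac14$ and $u_n\asymp\rho_n\asymp1$ on $[-\frac32,0]$.

### 4.2 One generation

For $u$ near $u_*$, the implicit function theorem gives a unique $t_0(u)$ near $\kappa$ for which

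$$Q(u)=e^{-t_0(u)w}u\,\mathbf 1_{w\ge-1}$$

is centered. Put $\Phi_0(u)=Q(u)*Q(u)$, restricted to $J$. By (14), $\Phi_0$ is a smooth map of a neighborhood of $u_*$ in $\mathcal C^m$ into $\mathcal C^m$. It fixes $u_*$.

**Lemma 4.** *There are maps $\Phi_i,t_i$ for $i\ge1$, independent of $b$, $n$ and the bond law, such that eventually*

$$u_{n+1}=\sum_{i=0}^N\epsilon^i\Phi_i(u_n)+O(\epsilon^{N+1})\ \text{ in }\mathcal C^m,\qquad\tau_n=\sum_{i=0}^N\epsilon^it_i(u_n)+O(\epsilon^{N+1}).$$

*For some $m'=m'(N,m)$, the maps that appear are smooth from a neighborhood of $u_*$ in $\mathcal C^{m'}$ into $\mathcal C^m$ and $\mathbb R$ respectively.*

*Proof.* For $|\xi|\le M/4$, Taylor's formula in (8) gives

$$\rho_n(-1+\epsilon\xi)=\sum_{i=0}^N\epsilon^iu_n^{(i)}(-1)\sum_{l=0}^i\frac{\xi^l}{l!}+O\big(\epsilon^{N+1}(1+|\xi|)^{N+1}\big).\tag{16}$$

Let $\Gamma(t)=e^{-e^{-t}}$. We have $\chi_n=e^{-Y_n}+O(1/b)$, and $e^{-Y_n}=\Gamma(\xi-\ln\rho_n)$ at $w=-1+\epsilon\xi$. Here $\ln\rho_n$ is bounded, and every derivative of $\Gamma$ is $O(e^{-|t|})$. Expanding about $\xi-\ln u_n(-1)$ gives

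$$\chi_n(-1+\epsilon\xi)-\mathbf 1_{\xi\ge0}=\sum_{i=0}^N\epsilon^i\Gamma_i(\xi)+O\big(\epsilon^{N+1}e^{-|\xi|/2}+b^{-1}\big).$$

Each $\Gamma_i$ depends smoothly on finitely many derivatives of $u_n$ at $-1$. It is $O(e^{-|\xi|/2})$, as are its derivatives in those parameters.

Outside this layer the errors are exponentially small. On the right, $1-\chi_n\le Ce^{-M/4}$ for $w\ge-\frac34$. On the left, $\hat q_n$ is $be^{\gamma_nMw}$ times a probability density, so

$$\int_{-\infty}^{-5/4}(1+|w|)\,\hat q_n\le Ce^{-M/5}.$$

Let $\varphi(y)=O(1+|y|)$ be a test function with $N$ bounded derivatives on $[-\frac54,-\frac34]$, and put $g=\varphi u_ne^{-\tau_ny}$. Expanding $g$ at $-1$, we get

$$\int\varphi\,\hat q_n=\int_{-1}^\infty g+\sum_{i+l<N}\epsilon^{i+l+1}\frac{g^{(l)}(-1)}{l!}\int\xi^l\Gamma_i(\xi)\,d\xi+O(\epsilon^{N+1}).\tag{17}$$

First take $\varphi(y)=y$, for which the left side vanishes. Without its error term, the right side is a smooth function of $(\epsilon,u_n,\tau_n)$. Its $\tau$-derivative at $(0,u_*,\kappa)$ is $-\int y^2q_*\ne0$. The implicit function theorem gives the expansion of $\tau_n$.

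Next, in (15), replace $\psi\hat q_n$ by $h=\psi u_ne^{-\tau_nw}$, at an exponentially small cost in $\mathcal C^m$. Apply (17) to

$$\varphi(y)=(2-\psi(y))\,h^{(j)}(w-y),\qquad j\le m .$$

The error is uniform in $w$. Insert the expansion of $\tau_n$, and expand the dilation by $\gamma_n=1-\epsilon\tau_n$ with Taylor's formula. This costs finitely many derivatives and powers of $w$. The powers are harmless, since $\tau_n\ge\frac14$ makes the explicit terms and their derivatives decay exponentially.

The leading term is $\Phi_0(u_n)$. The other terms are built from products, convolutions, derivatives and point values of $u_n$ and $e^{-t_0(u_n)w}$, with smooth scalar coefficients. They have the stated smoothness. ∎

### 4.3 No marginal direction

Let $B$ be the derivative of $\Phi_0$ at $u_*$. Explicitly,

$$Bh=2q_**\big[(h-t'(h)\,w\,u_*)e^{-\kappa w}\mathbf 1_{w\ge-1}\big],\qquad t'(h)=\frac{\int_{-1}^\infty whe^{-\kappa w}}{\int w^2q_*}.$$

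Note that $Bu_*=2u_*$.

**Lemma 5.** *On each $\mathcal C^m$, the operator $B$ is compact and has no spectrum on the unit circle.*

*Proof.* In (14), let the derivatives fall on $q_*$. Then $Bh$ has $m+1$ derivatives, all bounded by $C\|h\|_me^{-w/4}$. Compactness follows from the Arzelà–Ascoli theorem.

An eigenfunction with $|z|=1$ as eigenvalue would lie in $C_0(J)$, the continuous functions vanishing at infinity. Since $B$ is compact on that space too, there would be a nonzero functional $\nu\in C_0(J)^*$ with $\nu B=z\nu$. As $Bu_*=2u_*$, it would satisfy $\nu(u_*)=0$.

Take $h$ smooth and compactly supported, and write $B^jh=g_ju_*$. With $\mu_T$ built from $\phi_*$ and $T=w+2$,

$$g_{j+1}(w)=2\int g_j(y-1)\,\mu_T(y)\,dy-t'(g_ju_*)\,w,\qquad w\in J.\tag{18}$$

By (12), on $[-1,\infty)$ the derivative $g_{j+1}'$ equals $K_{\phi_*}g_j'$ minus a constant. Lemma 2 then gives numbers $\alpha_j,\beta_j$ with

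$$g_j(w)=\alpha_j+\beta_jw+O\big(\varrho^j(2+w)^2\big),\qquad w\ge-1 .$$

Since $q_*$ is centered, $t'(g_ju_*)=\beta_j+O(\varrho^j)$. The mean of $y-1$ under $\mu_T$ is $w/2$, so the linear terms cancel in (18). Because $u_*$ decays exponentially, we are left with

$$\|B^{j+1}h-2\alpha_ju_*\|_0=O(\varrho^j).$$

Thus $|\nu(h)|=|\nu(B^{j+1}h)|\to0$. Such $h$ are dense in $C_0(J)$, so $\nu=0$, a contradiction. ∎

Split $\mathcal C^m$ into the stable and unstable subspaces of $B$. Consider a bounded sequence with $e_{i+1}=Be_i+\eta_i$ for $i\ge n$. Summing forward on the stable part and backward on the unstable part gives, for some $\varrho_1<1$,

$$\sup_{i\ge n+l}\|e_i\|_m\le C\varrho_1^{\,l}\sup_{i\ge n}\|e_i\|_m+C\sup_{i\ge n}\|\eta_i\|_m.\tag{19}$$

### 4.4 Many generations

Solve $U=\sum_i\epsilon^i\Phi_i(U)$ as a formal series $U=u_*+\sum_{i\ge1}\epsilon^iU_i$. At order $i$, the equation expresses $(1-B)U_i$ through $U_1,\ldots,U_{i-1}$. By Lemma 5 it has a unique solution, which lies in every $\mathcal C^m$. Let $U^{(N)}$ be the truncation at order $N$. We claim that for all $N$ and $m$, eventually

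$$\|u_n-U^{(N)}\|_m=O(\epsilon^{N+1}).\tag{20}$$

For $N=0$, put $e_n=u_n-u_*$. Lemma 4 gives $e_{n+1}=Be_n+O(\epsilon+\|e_n\|_m^2)$, and $\|e_n\|_m$ is eventually as small as we wish. Let $S(n)=\sup_{i\ge n}\|e_i\|_m$. For a suitable fixed $l$, (19) gives $S(n+l)\le\frac12S(n)+C\epsilon$. After $O(\ln M)$ further generations, $S=O(\epsilon)$.

Now let $N\ge1$, and assume (20) at order $N-1$ for all $m$. Then $e_n=u_n-U^{(N)}$ is $O(\epsilon^N)$ in each $\mathcal C^m$. Lemma 4 and the construction of $U$ give

$$e_{n+1}=Be_n+O\big(\epsilon^{N+1}+\epsilon\|e_n\|_{m'}+\|e_n\|_m^2\big)=Be_n+O(\epsilon^{N+1}).$$

Applying (19) with $l$ a large multiple of $\ln M$ proves (20).

By Lemma 4, $\tau_n=\kappa+O(\epsilon)$ also has an expansion to all orders. Its coefficients depend on neither $n$ nor the bond law.

## 5 Gumbel at Last: Exponent, Skewness & Kurtosis

### 5.1 Proof of Theorem 2

Put $\xi=\theta_nX_{n+1}+M$, and let $G=-\ln(-\ln F_{n+1}(X_{n+1}))$. The distribution function of $\xi$ is $(1-Y_n/b)^b$, evaluated at $w=-1+\epsilon\xi$. By (8), the event $|\xi|>M/4$ has probability $O(e^{-M/4})$. Off this event,

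$$\xi=G+\ln\rho_n(-1+\epsilon\xi)+O(e^{-M/2}).$$

So $\xi$ is tight. Being log-concave, it has all its moments bounded, and the exceptional event is negligible to all orders in every $L^p$.

Insert (16) and (20). In every $L^p$,

$$\xi=G+\ln u_*(-1)+\sum_{i=1}^N\epsilon^iR_i(\xi)+O(\epsilon^{N+1}).$$

The $R_i$ are fixed polynomials of degree at most $i$, and the $\xi^2$ coefficient of $R_2$ is $\frac12(\ln u_*)''(-1)=-a/2$. Repeated substitution, with Hölder's inequality, turns this into an expansion of $\xi$ in polynomials of $G$. Through second order it reads

$$\xi=(\text{affine function of }G)-\tfrac12a\epsilon^2G^2+O(\epsilon^3),\tag{21}$$

and the affine function has slope $1+O(\epsilon)$. Standardizing removes the term of order $\epsilon$ and gives (4).

The standard deviation of $\xi$ is $\theta_n\sigma_{n+1}$. Its expansion does not depend on $n$, so

$$\frac{\sigma_{n+2}}{\sigma_{n+1}}=\frac{\theta_n}{\theta_{n+1}}\big(1+O(\epsilon^{N+1})\big)=\frac{1+O(\epsilon^{N+1})}{1-\epsilon\tau_n}.$$

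This is (3), with $\kappa_1=\kappa$.

For (5), let $\bar G=G-\mathbb EG$ and $\delta=a\epsilon^2/2$. Up to an affine map and an error $O(\epsilon^3)$, (21) is $\bar G-\delta\bar G^2$. The cumulants of $\bar G$ are $c_j=(j-1)!\,\zeta_j$ for $j\ge2$. To first order in $\delta$, the perturbation changes $c_2,c_3,c_4$ by

$$-2\delta c_3,\qquad-\delta(3c_4+6c_2^2),\qquad-\delta(4c_5+24c_2c_3).$$

Substituting into $s=c_3/c_2^{3/2}$ and $k=c_4/c_2^2$, and using $c_4=\frac{12}5\zeta_2^2$, gives (5). ∎

### 5.2 Reading the results

• **No upper critical dimension.** By (6), $\omega_\pm>0$ for all large $b$, and
$$\omega_\pm\,d\to\kappa/\ln^22\in(0.69,\,0.93).$$
The Kim–Kosterlitz formula [13] would make this limit 1, and the Wolf–Kertész formula [14] would make it $\frac12$. Neither can hold asymptotically on the diamond lattice. Oliveira's formula [15] gives $\frac78$, which lies inside our window. All three were proposed for Euclidean lattices, about which we prove nothing.

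• **The published exponents.** Monthus and Garel [5] report $\omega=0.156,\ 0.131,\ 0.123$ at $b=8,\ 16,\ 24$. These give $M\omega\ln2\approx0.35,\ 0.38,\ 0.40$, all between $\frac13$ and $\frac49$. Such values of $b$ are too small to test an asymptotic statement. They do show why $M$ is the useful variable: at $b=24$, $M\approx4.73$ while $\ln b\approx3.18$.

• **The end of the parabola.** Skewness and kurtosis both approach their Gumbel values from below, at the rate $M^{-2}$, although the exponent vanishes only like $M^{-1}$. The constant $a$ cancels from the ratio
$$\frac{\ln(k_n/k_G)}{\ln(s_n/s_G)}\longrightarrow\frac{A_k}{A_s}=2.301\ldots$$
The nearly quadratic relation observed in [6] is therefore not the asymptotic one. Moreover, $k_n/s_n^2$ approaches its Gumbel value $1.848\ldots$ from below. At the crossing $s=k$ reported in [6], this ratio is about $2.03$. Granting that measurement, it is not monotone in $b$.

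## 6 The Next Round

The diamond polymer now has a rigorous expansion about $d=\infty$, to set beside the Derrida–Griffiths perturbation theory about $b=1$. Its limits should be stated plainly. We have treated zero temperature and log-concave bonds. The series is asymptotic, and we do not claim that it converges. We have shown that $\omega_+$ and $\omega_-$ agree beyond all orders, without addressing their equality at fixed $b$. The constant $\kappa$ is uniquely characterized and is the limit of an explicit rational sequence, but we have no closed form for it.

Two questions seem especially inviting. Can equation (2) be solved exactly? And does a wall equation of the same kind govern the hypercubic polymer in high dimension?
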